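\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\sn}{\sigma_N^2}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Optimal Scanning of Noisy Data Arrays:\\ Ordered Dither and Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the order in which a noisy data array should be read when each clean value must be estimated as soon as its site is visited. Cohen, Weissman and Merhav bounded the best achievable loss and asked for optimal scanners in the standard source and channel models. For the nearest-neighbor Gauss--Markov field in the plane, observed in white Gaussian noise, we prove that the order given by Bayer's dither matrix is exactly optimal at every noise level, provided the coupling is below an absolute constant. For the Gauss--Markov process on the line, the bit-reversal order is exactly optimal for every correlation at high SNR, and for every SNR at low correlation. It is not optimal for all parameters.

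We then treat piecewise constant arrays seen through a discrete memoryless channel, under a general loss. For Markov chains with rare transitions and for parametric images, the optimal filtering and prediction losses are determined to first order. An image with $k$ real parameters and $N$ pixels costs $(\kappa k+o(1))\ln N$, where $\kappa$ is a single-letter constant. For a binary chain and a binary symmetric channel, bisection is first-order optimal at low noise and the trivial scan at high noise.
\end{abstract}

\section{Introduction}
Suppose that a noisy image is read one pixel at a time, and that the clean value of each pixel has to be estimated immediately. The next pixel may be chosen freely, on the basis of everything seen so far. Each observation serves the current estimate and also provides context for later ones, so the cumulative loss depends on the order. We wish to find the best order.

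For compression, Lempel and Ziv \cite{LZ} showed that the Peano--Hilbert scan is asymptotically optimal. Merhav and Weissman \cite{MW} formulated the problem of scanning and prediction (``scandiction'') and solved it in important cases. In particular, the raster scan is optimal for stationary Gaussian fields under squared error. Universal scandictors were constructed in \cite{CMW}. In \cite{CWM}, Cohen, Weissman and Merhav introduced scanning and \emph{filtering}. They gave an entropy lower bound and bounds on the excess loss of an arbitrary scan, and showed that an odds-then-evens scan can beat the trivial one. They also noted that they had no example of an optimal scanner-filter pair, even for Gaussian or binary inputs, and no case in which their lower bound is tight. Finding optimal scanners for the common models is the first open problem in their conclusion.

This paper gives such scanners. To our knowledge they are the first, apart from degenerate cases in which all scans perform alike. In the Gaussian case the optimum is a multiscale order: one color of the checkerboard is read before the other, and the same rule is applied recursively within each color. Bayer \cite{Bayer} designed this order for halftoning, under a different criterion. On the line it is the order of van der Corput \cite{FKP}, which Pausinger \cite{Pau} obtained from \emph{greedy} minimization of pair energies. Here we prove global optimality among all scans, data-dependent ones included. The proof applies a Peierls-type argument at every scale, and it requires either weak correlation or, on the line, high SNR.

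For finite alphabets, our optimal scanners are adaptive, and the entropy bound of \cite{CWM} is tight to first order when the source is piecewise constant at high resolution. The loss of the trivial scan on a slow Markov chain was found by Khasminskii and Zeitouni \cite{KZ}, and the entropy in that regime was studied by Peres and Quas \cite{PQ}. Our scanners build on the posterior bisection of Horstein \cite{Hor} (see also \cite{BZ,SF}). Castro and Nowak \cite{CN} used such searches to locate boundaries with few queries. In our problem every site is read exactly once and every estimate is charged. The prediction version is a noisy form of self-directed learning \cite{GS,DKTZ}.

Section \ref{sec:form} fixes the notation. Section \ref{sec:gauss} treats Gaussian arrays and Section \ref{sec:finite} treats finite alphabets; neither depends on the other. Section \ref{sec:conc} lists what remains open. Four lemmas are proved in the appendixes.

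\section{Problem Formulation}\label{sec:form}
We use the setting of \cite{CWM} in dimension $d\in\{1,2\}$. The clean field $X$ is observed through a memoryless channel with output $Y$, and $V_n=\{0,\ldots,n-1\}^d$.

\begin{definition}
A \emph{scanner-filter pair} $(\Psi,\tilde F)$ for a finite set $B$ visits every site of $B$ once. The site $\Psi_t$ is a function of $Y_{\Psi_1},\ldots,Y_{\Psi_{t-1}}$, and the estimate $\tilde F_t$ is a function of $Y_{\Psi_1},\ldots,Y_{\Psi_t}$. Both may use independent randomization. In a \emph{scandictor}, the estimate may not use $Y_{\Psi_t}$.
\end{definition}

For a loss function $l$, the cumulative loss is $L=\sum_t l(X_{\Psi_t},\tilde F_t)$. If $Q$ is the law of $(X,Y)$, put
\[
\tilde U(l,Q_B)=\inf_{(\Psi,\tilde F)}\frac{EL}{|B|},\qquad \tilde U(l,Q)=\lim_{n\to\infty}\tilde U(l,Q_{V_n}).
\]
For stationary $Q$ the limit exists and equals the infimum over $n$ \cite[Proposition 1]{CWM}. A sequence of scans is \emph{optimal} if it attains $\tilde U(l,Q)$ when used with its Bayes filters. The corresponding quantities for scandictors are denoted by $\bar U$. We write $l_s$ for squared error and $A$ for the adjacency matrix of $\Z^d$. Information is measured in nats.

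\section{Filtering of Gauss--Markov Data Arrays}\label{sec:gauss}
In this section $Y=X+N$, where $N$ is white Gaussian noise of variance $\sn>0$, independent of $X$, and the loss is $l_s$.

\subsection{Optimality of Dyadic Scans}
For $d=1$ let $\Lambda_k=2^k\Z$. For $d=2$ identify $\Z^2$ with $\Z[i]$ and let $\Lambda_k=(1+i)^k\Z[i]$. In both cases $\Lambda_k$ is similar to $\Z^d$, and $\Lambda_{k+1}$ is one color of its checkerboard.

\begin{definition}
A data-independent scan of $V_n$ is \emph{dyadic} if, for every $k$, the sites of each coset of $\Lambda_k$ are visited consecutively.
\end{definition}

Examples are the bit-reversal order $0,4,2,6,1,5,3,7$ and the scan whose visiting times form Bayer's matrix
\[
\begin{pmatrix}0&8&2&10\\12&4&14&6\\3&11&1&9\\15&7&13&5\end{pmatrix}.
\]
For a finite or infinite binary word $b$, define
\[
O_b=\bigcup_{j:\,b_j=1}(\Lambda_{j-1}\setminus\Lambda_j).
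\]
In a dyadic scan of a large box, label the cosets of $\Lambda_k$ by the words $b\in\{0,1\}^k$, lexicographically in the order of visiting. If $x$ lies in coset $b$, the earlier cosets form the set $x+O_b$. Our main result is the following.

\begin{theorem}\label{th:gauss}
There is an absolute constant $c_0>0$ for which the following holds. Assume one of these two models.
\begin{enumerate}
\item[(i)] $X_x=\Xi_{rx}$ for $x\in\Z^2$, where $\Xi$ is the centered Gaussian field with covariance proportional to $(I-\beta A)^{-1}$, $|\beta|<1/4$, the spacing $r$ is $1$ or even, and
\[
(4|\beta|)^r\le c_0(1-4|\beta|).
\]
\item[(ii)] $X_t=\rho X_{t-1}+W_t$ is a stationary Gauss--Markov process with innovation variance $\sigma_W^2$, $|\rho|<1$, and
\[
|\rho|\le c_0(1+\sigma_W^2/\sn).
\]
\end{enumerate}
Then every sequence of dyadic scans is optimal, and
\begin{equation}\label{eq:value}
\tilde U(l_s,Q)=E_b\Var(X_0\mid Y_0,Y_{O_b}),
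\end{equation}
where $b$ is an infinite sequence of independent fair bits.
\end{theorem}

Condition (i) does not involve the noise. It holds for the field itself ($r=1$) when $\beta$ is small, and for every $\beta$ when the sampling is coarse enough. Condition (ii) holds for all $\rho$ once $\sigma_W^2/\sn\ge1/c_0$. Throughout these ranges the same scan is optimal, so only the filter needs to know the parameters. We have not estimated $c_0$, and the value given by the proof is small.

\subsection{Reduction to a Single Splitting Step}
Let $Z$ be a stationary Gaussian field whose spectral density is bounded away from zero. Put $u(x,S)=1/\Var(Z_x\mid Z_S)$ for $x\notin S$. This function is bounded and increases with $S$. Given an order of a finite set $R$, let $S_x$ be the set of sites before $x$ and let $u_x=u(x,S_x)$. The product $\prod_x u_x=1/\det\Cov(Z_R)$ is the same for all orders. Let $J_R$ be the maximum of $\sum_xu_x$ over the orders of $R$.

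\begin{lemma}\label{le:basic}
(a) Some order attaining $J_R$ is \emph{sorted}, that is, $u_x$ is nondecreasing along it. (b) The limit $J(Z)=\lim J_{V_n}/|V_n|$ exists, and $J_R\le J(Z)|R|$ for every finite $R$.
\end{lemma}
\begin{proof}
Suppose that $x$ immediately precedes $y$ in a maximizing order and $u_x>u_y$. Exchanging them replaces these two values by $tu_x$ and $u_y/t$, with $t\ge1$. Maximality forces $t=1$. Repeating such exchanges gives (a).

For (b), take a maximizing order of $V_n$ and move a translate $R+z\subset V_n$ to the front, in its own best order. No other term decreases, so $J_R\le\sum_{x\in R+z}u_x$. Averaging over $z$ gives $J_R\le|R|\liminf J_{V_n}/|V_n|$, and both claims follow.
\end{proof}

For $Z=Y$ we have $\Var(X_x\mid Y_S,Y_x)=\sn-\sigma_N^4u(x,S)$. Under a data-dependent scan, the posterior given the observations is the Gaussian posterior for the set actually visited. The expected loss is therefore an average of the losses of fixed orders, and
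\begin{equation}\label{eq:UJ}
\tilde U(l_s,Q)=\sn-\sigma_N^4J(Y).
\end{equation}
Thus we must maximize a sum whose terms have a fixed product. This favors unequal terms, whereas the raster scan makes them asymptotically equal.

Let $Z^0$ be the restriction of $Z$ to $\Lambda_1$. Let $Z^1$ be this restriction minus its conditional mean given $Z_{\Lambda_0\setminus\Lambda_1}$. We regard both as fields on $\Z^d$, and say that $Z$ \emph{splits} if
\[
J(Z)\le\tfrac12\big(J(Z^0)+J(Z^1)\big).
\]
By Lemma \ref{le:basic}(b) and the monotonicity of $u$, the following is sufficient: for infinitely many $n$, some order of $V_n$ that completes one coset of $\Lambda_1$ first is within $o(|V_n|)$ of the maximum.

Iterating the two operations gives fields $Y^b$, $b\in\{0,1\}^k$. The covariance of $Y^b$ is that of $Y_{\Lambda_k}$ given $Y_{O_b}$. We show that all these fields split, using three lemmas.

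\begin{lemma}\label{le:weak}
There is an absolute $\eta>0$ with the following property. Suppose that the correlation function $C$ of $Z$ is invariant under the symmetries of $\Z^d$, that its nearest-neighbor value $\eps$ lies in $(0,\eta]$, and that
\[
\sum_{|m|_\infty\ge2}|m|_1|C(m)|\le\eta\eps .
\]
If $d=2$, suppose also that $C(1,1)^2\le\eps^2/3$. Then $Z$ splits.
\end{lemma}

\begin{lemma}\label{le:green}
In model (i), let $\beta>0$ and $\vartheta=(4\beta)^r/(1-4\beta)\le1/8$. For every $\sn$ and every finite word $b$, the correlation function of $Y^b$ is positive and satisfies
\begin{gather*}
C(1,0)\le\vartheta,\qquad C(1,1)\le\tfrac12C(1,0)+C(1,2),\\
C(m)\le4\vartheta^{|m|_\infty-1}C(1,0)\quad\text{for }|m|_\infty\ge2 .
\end{gather*}
\end{lemma}

\begin{lemma}\label{le:line}
Let $d=1$, let $X$ have covariance $(qI-A)^{-1}$, and let $\sn=1/s$. For every $q_0>2$ there is $s_0$ such that $Y$ splits whenever $2<q\le q_0$ and $s\ge s_0$.
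\end{lemma}

Lemma \ref{le:weak} is proved in Section \ref{sec:weak}, and the other two in Appendixes \ref{app:green} and \ref{app:line}.

\begin{proof}[Proof (Theorem \ref{th:gauss})]
The white case is trivial. Changing signs on one color of the checkerboard, we may assume $\beta>0$ or $\rho>0$. In model (i), Lemmas \ref{le:weak} and \ref{le:green} show that every $Y^b$ splits if $c_0$ is small.

In model (ii), rescaling gives the form of Lemma \ref{le:line}, with $q=\rho+1/\rho$ and $s=\sigma_W^2/(\rho\sn)$. Hence $q+s\ge1/c_0$. Off the origin, the correlation of $Y$ is proportional to $\rho^{|m|}$, so Lemma \ref{le:weak} applies when $q$ exceeds an absolute constant $q_0$. Otherwise Lemma \ref{le:line} applies, provided $1/c_0\ge q_0+s_0$. Taking a Schur complement and rescaling shows that, for one bit $b$, the field $Y^b$ has the same form with parameters
\begin{equation}\label{eq:rg}
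q'=q(q+bs)-2,\qquad s'=s(q+bs).
\end{equation}
Since $q'>2$ and $q'+s'\ge q+s$, again every $Y^b$ splits.

Let $u$ refer to $Y$. In both models we obtain, for every $k$,
\[
J(Y)\le2^{-k}\sum_{b\in\{0,1\}^k}J(Y^b)\le2^{-k}\sum_{b\in\{0,1\}^k}u\big(0,O_b\cup\Lambda_k\setminus\{0\}\big).
\]
Along dyadic scans, the lower limit of the average of $u_x$ is at least $2^{-k}\sum_bu(0,O_b)$. By the walk expansion \eqref{eq:walk} below, observations at distance at least $R$ change $u(0,S)$ by an amount that tends to zero as $R\to\infty$, uniformly in $S$. (On the line, use the expansion with $\beta=1/q$.) Both bounds therefore tend to $E_bu(0,O_b)$ as $k\to\infty$. Now apply \eqref{eq:UJ}.
\end{proof}

In model (ii), formula \eqref{eq:value} is easy to evaluate. It equals $\sn E\lim_k s_k/(q_k+s_k)$, where $(q_k,s_k)$ follows \eqref{eq:rg} driven by fair bits.

\subsection{Weakly Correlated Fields}\label{sec:weak}
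The best order within a color is not known at this stage, so we cannot compare an arbitrary order with an explicit one. Instead we show that each violation of the checkerboard pattern loses a fixed amount, which exceeds all that it can gain at larger scales.

\begin{proof}[Proof (Lemma \ref{le:weak})]
Take $d=2$, $\Var Z_0=1$, $n$ even and $N=n^2$. Implied constants are absolute.

\emph{Step 1: expansion.} Put $D(x,S)=\eps^{-2}\ln u(x,S)$. The norm $\|f\|=\sum_m(1+|m|_1)|f(m)|$ is submultiplicative under convolution. Let $\bar C$ equal $|C|$ off the origin and $0$ at the origin. Then $\|\bar C\|=O(\eps)$, so $M=\sum_{j\ge2}\bar C^{*j}$ has $\|M\|=O(\eps^2)$. The Neumann series gives
\[
|\Cov(Z_x,Z_y\mid Z_S)-C(x-y)|\le M(x-y),\qquad x,y\notin S.
\]
Adding $y$ to $S$ increases $\ln u(x,S)$ by $-\ln(1-\varrho^2)$, where $\varrho$ is the conditional correlation of $Z_x$ and $Z_y$. Hence there is a function $\Delta$ such that, for all $S$,
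\begin{equation}\label{eq:infl}
|D(x,S\cup\{y\})-D(x,S)-w(x-y)|\le\Delta(x-y),\qquad\|\Delta\|=O(\xi),
\end{equation}
with $\xi=\eta$. Here $w$ equals $1$ on the four axial neighbors, $\alpha=C(1,1)^2/\eps^2\le1/3$ on the four diagonal neighbors, and $0$ elsewhere.

If $\alpha>\eta^{1/3}$, put $k=2$. Otherwise put $k=1$, absorb the diagonal terms in $\Delta$, and redefine $\alpha=0$ and $\xi=\eta^{1/3}$. In both cases \eqref{eq:infl} holds and $w$ vanishes on $\Lambda_k$. Put $t_0=2+2\alpha$ and
\[
\psi(t)=2\eps^{-4}\big(e^{\eps^2(t-t_0)}-1-\eps^2(t-t_0)\big).
\]
On the range of $D$, $\psi(t)=(t-t_0)^2+O(\xi)$ and $\psi'=O(1)$. Write $D_x=D(x,S_x)$. Since $\sum D_x$ does not depend on the order of $V_n$, the sum $\sum\psi(D_x)$ is an increasing affine function of $\sum u_x$, with slope independent of $n$. We maximize the former.

\emph{Step 2: the loss from bad sites.} Fix a sorted maximizing order of $V_n$. Give a neighbor of $x$ the sign $+1$ if it belongs to $S_x$, and $-1$ otherwise. Let $s_1,\ldots,s_4$ be the axial signs in cyclic order, and let $t_j$ be the diagonal sign between $s_j$ and $s_{j+1}$. With $a_x=\frac12\sum s_j$ and $a'_x=\frac12\sum t_j$,
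\begin{equation}\label{eq:Dx}
D_x-t_0=a_x+\alpha a'_x+O(\xi).
\end{equation}
Call $x$ \emph{good} if it is not on the boundary of $V_n$, $|a_x|=2$ and, when $k=2$, also $|a'_x|=2$. Let $B$ be the number of other (bad) sites, and $B_1$ the number of sites with $|a_x|<2$.

In a triangle of sites, multiply at each vertex the signs of the other two. The three products sum to $1$. Summing over all right triangles with unit legs yields
\[
\sum_x\sum_jt_j(s_j+s_{j+1})=\sum_x\sum_j(1-s_js_{j+1})+O(n).
\]
Write $\sum_ls_l=2(s_j+s_{j+1})+(s_{j+2}+s_{j+3}-s_j-s_{j+1})$. It follows that
\[
4\sum_xa_xa'_x\le\sum_x\sum_j\big[2(1-s_js_{j+1})+|s_{j+2}+s_{j+3}-s_j-s_{j+1}|\big]+O(n).
\]
The inner sum is $0$ for constant signs. For the patterns $({+}{+}{+}{-})$, $({+}{+}{-}{-})$ and $({+}{-}{+}{-})$ it is $8+8$, $8+8$ and $16+0$. Thus $\sum a_xa'_x\le4B_1+O(n)$. Also $\sum a_x^2\le4N-3B_1$, and likewise for $a'$. Since $3-8\alpha\ge1/3$, and $\alpha^2>\eta^{2/3}$ when $k=2$, we get in both cases
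\begin{equation}\label{eq:gap}
\sum_x(a_x+\alpha a'_x)^2\le(4+4\alpha^2)N-\tfrac13\eta^{-1/3}\xi B+O(n).
\end{equation}

\emph{Step 3: the problem within a coset.} Arrange the cosets of $\Lambda_k$ as in a dyadic scan. For $b\in\{0,1\}^k$ and an ordered finite subset $R$ of any coset, define
\[
F_b(R)=\sum_{x\in R}\psi\big(D(x,(x+O_b)\cup\{y\in R:y\text{ before }x\})\big).
\]
Let $\mu_b$ be the lower limit, over even $n$, of the maximum of $F_b(R)/|R|$ over orders of the part $R$ of coset $b$ in $V_n$. Scanning the cosets one after another, each in its best order, gives $\sum\psi(D_x)\ge N2^{-k}\sum_b\mu_b-o(N)$, by \eqref{eq:infl}. This order completes one coset of $\Lambda_1$ first. It remains to prove the matching upper bound for the order of Step 2.

We first note that every ordered $R$ in a coset $\Gamma$ satisfies
\begin{equation}\label{eq:subset}
F_b(R)\le\mu_b|R|+O(1)\sum_{x\in R,\ y\in\Gamma\setminus R}\Delta(x-y).
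\end{equation}
Indeed, take a best order of coset $b$ in a large box, and move a translate of $R$ to its front. The terms of that translate now sum to $F_b(R)$. By \eqref{eq:infl}, the other terms change in total by at most the error term in \eqref{eq:subset}. The whole sum cannot have increased. Averaging over translates, in boxes that realize the lower limit, proves \eqref{eq:subset}.

\emph{Step 4: comparison.} The \emph{type} $b\in\{0,1\}^k$ of a good site has $b_1=1$ if $a_x=2$ and, when $k=2$, $b_2=1$ if $a'_x=2$. The values of $a_x+\alpha a'_x$ for different types are at least $4\eta^{-1/3}\xi$ apart. Since the order is sorted, \eqref{eq:Dx} shows that good sites are visited in lexicographic order of type, once $\eta$ is small.

Good axial neighbors have opposite $a$. When $k=2$, good diagonal neighbors have opposite $a'$. So a $2\times2$ block of good sites assigns distinct types to the cosets of $\Lambda_k$, and two such blocks that differ by a unit shift make the same assignment. Seen from a site $x$ of type $b$ in the block, the cosets of smaller type form $x+O_b$.

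For each $m$ fix a shortest lattice path from $0$ to $m$. Call $(x,x+m)$ \emph{linked} if, for every $z$ on this path, the block $x+z+\{0,1\}^2$ consists of good sites. For given $m$, at most $4(1+|m|_1)B$ sites $x\in V_n$ give an unlinked pair. Hence
\begin{equation}\label{eq:unlinked}
\sum_{x\in V_n}\ \sum_{y:\,(x,y)\text{ unlinked}}\Delta(x-y)=O(\xi B).
\end{equation}

Partition the good sites into classes by type and coset, each with the inherited order. Let $x$ belong to a class $R$ of type $b$. The set $S_x$ and the set used for $x$ in $F_b(R)$ agree at every $y$ with $w(x-y)\ne0$, by the definition of type. They also agree at every $y$ linked to $x$, by the preceding paragraphs. Moreover, a site linked to $x$ in the same coset belongs to $R$. Let $N_b$ count the good sites of type $b$. Then \eqref{eq:infl}, \eqref{eq:subset} and \eqref{eq:unlinked} give
\[
\sum_{x\text{ good}}\psi(D_x)\le\sum_b\mu_bN_b+O(\xi B).
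\]
Let $p_b$ be the value of $(a+\alpha a')^2$ for type $b$. Then $\mu_b=p_b+O(\xi)$, and the $p_b$ average to $4+4\alpha^2$. Tiling $V_n$ by $2\times2$ blocks shows that $N_b=2^{-k}N+O(B)$. Using \eqref{eq:Dx} at the bad sites and then \eqref{eq:gap},
\begin{align*}
\sum_x\psi(D_x)&\le\sum_x(a_x+\alpha a'_x)^2+\sum_b(\mu_b-p_b)N_b+O(\xi B)\\
&\le N2^{-k}\sum_b\mu_b-\big(\tfrac13\eta^{-1/3}-O(1)\big)\xi B+O(n).
\end{align*}
For small $\eta$ this is the required bound.

For $d=1$, take $N=n$, $k=1$, $\alpha=0$, $t_0=1$ and $\xi=\eta$, and use blocks of two sites. Now $a_x\in\{0,\pm1\}$, good sites have $|a_x|=1$, and \eqref{eq:gap} is replaced by $\sum a_x^2\le N-B+2$. The rest is unchanged.
\end{proof}

\subsection{Long Memory at Low SNR}
Some restriction on the parameters in Theorem \ref{th:gauss}(ii) is necessary. We show this with a permuted-digit order of the kind introduced by Faure (see \cite{FKP}).

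\begin{proposition}\label{pr:seven}
For the Gauss--Markov process, if $\rho$ is close enough to $1$ and $\sn$ is large enough (depending on $\rho$ and $\sigma_W^2$), dyadic scans are not optimal.
\end{proposition}
\begin{proof}
Write sites in base $h$ and compare them at their least significant differing digit. For $h=2$ this is a dyadic scan. For $h=7$, order the digits as $0,3,5,1,4,2,6$. Put $\rho=e^{-\gamma}$ and $\delta=\sigma_X^2/\sigma_Y^2$. For fixed $\rho$ and $\delta\to0$, the Neumann series gives
\[
\ln(\sigma_Y^2u_x)=\delta^2G_x+O(\delta^3),\qquad G_x=\sum_{y\in S_x}\rho^{2|x-y|}.
\]
The average of $u_x$ is thus its geometric mean, which is independent of the order, times $1+\frac12\delta^4\Var G+O(\delta^5)$. Here $\Var G$ refers to a uniformly chosen site. It suffices to show that its limit is larger for $h=7$.

In the limit the digits $\omega_k$ of the site are independent and uniform. The sites that first differ from it at digit $k$ contribute to $G$ the sum, over those $j\in\{1,\ldots,h-1\}$ for which $\omega_k+j\bmod h$ precedes $\omega_k$, of
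\[
\frac{\cosh(t(h/2-j))}{\sinh(th/2)}=\frac2{th}+t\Big(\frac h6-\frac{j(h-j)}h\Big)+O(t^3),\qquad t=2\gamma h^k .
\]
Let $R$ be the number of these $j$, and $T$ the sum of $j(h-j)$ over them. For $t\le1$ the contribution has variance
\[
\frac{1-h^{-2}}{3t^2}-v_h+O(t^2),\qquad v_h=\frac4{h^2}\Cov(R,T)-\frac{h^2-1}{18}.
\]
The levels with $t>1$ add $O(1)$ in total. Therefore
\[
\Var G=\frac1{12\gamma^2}-\frac{v_h}{\ln h}\ln\frac1\gamma+O(1).
\]
We have $v_2=1/12$. For $h=7$ and $R=0,\ldots,6$, the values of $T$ are $0,12,20,28,36,44,56$, so $v_7=232/1029$. Finally, $v_7/\ln7<0.116$ and $v_2/\ln2>0.120$.
\end{proof}

\section{Filtering and Scandiction of Piecewise Constant Data Arrays}\label{sec:finite}
Now all alphabets are finite. The channel matrix $W$ has positive entries and distinct rows. The loss is normalized so that $\min_{\hat x}l(x,\hat x)=0$ for each $x$.

\subsection{The Loss per Unit of Information}
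For an input law $P$, let $I(P)$ be the mutual information across the channel. Let $\phi(P)$ be the scalar Bayes risk: $\min_gEl(X,g(Y))$ for filtering, and $\min_{\hat x}El(X,\hat x)$ for scandiction. For $P$ with masses $1-p$ and $p$ on letters $a\ne b$, write $I_{ab}(p)$ and $\phi_{ab}(p)$, and put
\[
\kappa_{ab}=\inf_{0<p<1}\frac{\phi_{ab}(p)}{I_{ab}(p)} .
\]
Its reciprocal is analogous to Verd\'u's capacity per unit cost \cite{Ver}. We state the results for filtering. They hold for scandiction with the same proofs, with $\bar U$ in place of $\tilde U$ and the second choice of $\phi$.

Part (a) of the next lemma is a linear form of the entropy bound of \cite[Theorem 2]{CWM}.

\begin{lemma}\label{le:info}
(a) If $X_B$ takes only the letters $a,b$, every scanner-filter pair has $EL\ge\kappa_{ab}I(X_B;Y_B)$. (b) There is $K=K(W,l)$ such that, for any $X_B$, every scan with its Bayes filter has $EL\le KH(X_B)$.
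\end{lemma}
\begin{proof}
Let $P_t$ be the law of $X_{\Psi_t}$ given the past. The Bayes filter has $EL=\sum_tE\phi(P_t)$, and the chain rule gives $I(X_B;Y_B)=\sum_tEI(P_t)$. This proves (a). For (b), let $a,b$ be the most likely and second most likely letters under $P$. Then $\phi(P)=O(P(b))$, while $I(P)\ge2P(b)I_{ab}(1/2)$ by concavity.
\end{proof}

To meet the bound in (a), almost all the information must be collected at sites whose posterior nearly attains $\kappa_{ab}$. By (b), the remaining sites are then cheap in any order. The basic procedure is an idealized search for a number $\xi\in[-1,1]$. A \emph{query} $t\in\R$ sends $b$ through the channel if $\xi>t$, and $a$ otherwise, and incurs the loss of estimating that letter.

\begin{lemma}\label{le:search}
Fix $a\ne b$ and $p\in(0,1)$, and let $M\to\infty$. There is a randomized search with $O(\ln M)$ queries, all satisfying $|t|\le1+\ln M$, such that uniformly in $\xi\in[-1,1]$:
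\begin{enumerate}
\item[(a)] its expected loss is at most $(\phi_{ab}(p)/I_{ab}(p)+o(1))\ln M$;
\item[(b)] with probability $1-o(1)$, it estimates $\xi$ within $o(1/M)$, and all its queries are at distance at least $M^{-1-o(1)}$ from $\xi$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:search}. The distance in (b) will let us replace each query by an unvisited site. For the converses we use a standard consequence of data processing. If an event has probability $P_1$ under the joint law of $(S,T)$ and at most $P_0$ under the product of the marginals, then
\begin{equation}\label{eq:fano}
I(S;T)\ge P_1\ln(1/P_0)-\ln2 .
\end{equation}

\subsection{Markov Chains with Rare Transitions}
\begin{theorem}\label{th:markov}
Let $(q_{ab})$ be an irreducible rate matrix with stationary law $\mu$. Let $X$ be the stationary chain on $\Z$ with transition probabilities $\eps q_{ab}$ for $a\ne b$. As $\eps\to0$,
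\[
\tilde U(l,Q)=\Big(\sum_{a\ne b}\mu_aq_{ab}\kappa_{ab}+o(1)\Big)\,\eps\ln\frac1\eps .
\]
\end{theorem}
\begin{proof}
Put $\ell=\ln(1/\eps)$ and $m=\lfloor1/(\eps\sqrt\ell)\rfloor$, so that $\ln m\sim\ell$ and $m\eps\ell\sim\sqrt\ell$. Let $\nu$ be the number of jumps in a block of $m$ sites. The block has exactly one jump, from $a$ to $b$, with probability $(1+o(1))m\eps\mu_aq_{ab}$. Given this event, the law of the last site $\tau$ carrying $a$ is uniform up to a factor $1+o(1)$. Also $E[\nu;\nu\ge2]=O(1/\ell)$.

For the upper bound it suffices to scan one block. Fix $\gamma\in(0,1)$ and a value of $p$ for each pair of letters. First read $\lceil\ell\rceil$ sites at each end. Their clean values have entropy $O(1)$, so by Lemma \ref{le:info}(b) this costs $O(1)$. Maximum likelihood identifies both end letters with error probability $o(1/\ell)$.

If the two estimates differ, run Lemma \ref{le:search} with $M=m^{1-\gamma}$, answering query $t$ by the unvisited site nearest to $-mt$. When $\nu=1$, this is a search for $\xi=-\tau/m$. With probability $1-o(1)$, the site $\tau$ is at distance at least $m^{\gamma/2}$ from both ends and from all the ideal points $-mt$. As only $O(\ell)$ sites are visited, the actual search then coincides with the ideal one. The search always costs $O(\ell)$, so blocks with $\nu\ne1$ contribute $O(1)$ to its expected loss.

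Finally read all the remaining sites. The number of jumps and the sequence of letters have entropy $O(1)$, and a successful search locates $\tau$ within $m^\gamma$. The conditional entropy of the block before this phase is therefore at most
\[
O(1)+E[\nu;\nu\ge2]\ln m+P(\nu=1)(\gamma+o(1))\ln m=O(\gamma\sqrt\ell).
\]
Apply Lemma \ref{le:info}(b) conditionally on the past. The total loss is at most
\[
\Big(\sum_{a\ne b}\mu_aq_{ab}\frac{\phi_{ab}(p)}{I_{ab}(p)}+O(\gamma)+o(1)\Big)m\eps\ell .
\]
Let $\gamma\to0$ and optimize the values of $p$.

For the lower bound, divide a long interval into blocks. Reveal the sequence of letters in every block, but not the jump times. The blocks are then independent. Consider a block with one jump $a\to b$. Given the observations outside it, any scanner acts on it as a scanner of that block alone. By Lemma \ref{le:info}(a), the expected loss there is at least $\kappa_{ab}I(\tau;Y_{\rm block})$. We have just seen that $Y_{\rm block}$ determines $\tau$ within $m^\gamma$ with probability $1-o(1)$. By \eqref{eq:fano}, the information is at least $(1-\gamma-o(1))\ln m$. Sum over the blocks and let $\gamma\to0$.
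\end{proof}

\begin{example}[\textit{Binary Chain, BSC and Hamming Loss}]
Let the transition probability be $\pi$ and the crossover probability $\delta\in(0,1/2)$, as in \cite[Example 2]{CWM}. Then $\phi(p)=\min\{p,1-p,\delta\}$. Let $C_\delta=I(1/2)$ be the capacity and $D_\delta=I'(0)=(1-2\delta)\ln\frac{1-\delta}\delta$. The ratio $\phi/I$ increases on $(0,\delta]$ and decreases on $[\delta,1/2]$. Hence, as $\pi\to0$,
\[
\tilde U\sim\min\Big\{\frac{\delta}{C_\delta},\frac1{D_\delta}\Big\}\,\pi\ln\frac1\pi .
\]
By \cite{KZ}, the trivial scan has error rate $(1/D_\delta+o(1))\pi\ln(1/\pi)$. It is therefore first-order optimal exactly when $\delta D_\delta\ge C_\delta$. Otherwise bisection ($p=1/2$) is strictly better and is first-order optimal. Numerically, the change occurs at $\delta\approx0.237$. Bisection lowers the loss by a factor of about $2.1$ at $\delta=0.1$, and about $14$ at $\delta=0.01$.
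\end{example}

\subsection{Parametric Images}
In Theorem \ref{th:markov}, each jump time is a real parameter whose cost is logarithmic in the resolution. The same rule holds in the plane, although the boundary now passes by many pixels.

Let $\Theta$ have a density on a bounded open set $\mathcal T\subset\R^k$. Let $f_\theta:\R^2\to\{0,1\}$, $\theta\in\mathcal T$, be a measurable family of images vanishing outside a closed square $S\subset(0,1)^2$. The clean array is $X_i=f_\Theta(i/n)$, $i\in V_n$, and has $N=n^2$ pixels. Put
\[
\mathcal E(\theta,w)=\{z:f_{\theta'}(z')\ne f_\theta(z)\text{ for some }\theta',z'\text{ with }|\theta'-\theta|+|z'-z|\le w\}.
\]
We assume the following, where (A2) and (A3) are required for almost every $\theta$.
\begin{enumerate}
\item[(A1)] The family has finite VC dimension $v$.
\item[(A2)] For some $C=C(\theta)$, $\area\mathcal E(\theta,w)\le Cw$ for small $w$, and $\area\{f_\theta\ne f_{\theta'}\}\ge|\theta-\theta'|/C$ for all $\theta'$.
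\item[(A3)] There are points $z_1,\ldots,z_k$ and $C^2$ functions $g_j$ such that, near $(z_j,\theta)$, the image is $1$ where $g_j>0$ and $0$ where $g_j<0$. At $(z_j,\theta)$ we have $g_j=0$ and $\nabla_zg_j\ne0$, and the $k$ vectors $\nabla_\theta g_j$ are linearly independent.
\item[(A4)] The law of $f_\Theta\circ T$ tends to that of $f_\Theta$ in total variation as the similarity $T$ tends to the identity.
\end{enumerate}
These conditions cover a disc ($k=3$), an ellipse ($k=5$), a simple polygon ($k$ is twice the number of vertices), and disjoint unions of such shapes, in their usual coordinates with labeling ambiguities removed. In these examples (A4) holds for every density, since similarities act smoothly on the parameters.

\begin{theorem}\label{th:image}
Under (A1)--(A4), the least expected cumulative loss satisfies
\[
N\tilde U(l,Q_{V_n})=(\kappa_{01}k+o(1))\ln N .
\]
\end{theorem}

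To attain this value the scanner must find $\Theta$ to precision about $1/N$, far below the pixel spacing $1/n$. It therefore needs pixels in very thin curved strips. The next lemma, proved in Appendix \ref{app:lattice}, supplies them. We identify the plane with $\mathbb C$.

\begin{lemma}\label{le:lattice}
Let $\lambda$ have a Lipschitz density supported in $\{|\lambda-1|\le1/2\}$, and let $U$ be independent of $\lambda$ and uniform on $[0,1)^2$. Any Borel set of area $a\ge1$ contains at least $a/5$ points of $\lambda(\Z^2+U)$ with probability $1-O(a^{-1/2})$. The constant depends only on the density.
\end{lemma}

We also use two facts on VC classes \cite[Chapters 12--13]{DGL}. The family has at most $(m+1)^v$ restrictions to $m$ points. Empirical means, over $m$ independent samples, of $f_\theta(z)$ times a bounded random variable converge uniformly in $\theta$ at rate $O(\sqrt{\ln m/m})$ in probability.

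\begin{proof}[Proof (Theorem \ref{th:image})]
Fix $p\in(0,1)$, $\delta>0$ and $\gamma\in(0,1/20)$. The scanner draws $T(z)=\lambda(z+U/n)$ independently of $X$, with $\lambda,U$ as in Lemma \ref{le:lattice}. Let $\lambda$ be supported close enough to $1$. By (A4), for large $n$ we can then construct a copy $\Theta'$ of $\Theta$, independent of $T$, such that with probability at least $1-\delta$,
\begin{equation}\label{eq:couple}
X_i=f_{\Theta'}(T(i/n))\quad\text{for all }i\in V_n .
\end{equation}
We call $T(i/n)$ the position of pixel $i$. We first describe an ideal experiment on $f_{\Theta'}$ which does not involve $T$.

\emph{Coarse phase.} Observe the image through the channel at $\lceil N^{5\gamma}\rceil$ uniform points of $S$. Since the rows of $W$ differ, there is a function $\chi$ with $E[\chi(Y)\mid X]=X$. Up to an additive constant, the mean of $f_\theta(z)(1-2\chi(Y))$ is proportional to $\area\{f_\theta\ne f_{\Theta'}\}$. Minimize its empirical mean. By (A1) and (A2), this gives $\hat\theta$ within $N^{-2\gamma}$ of $\Theta'$ with probability $1-o(1)$.

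\emph{Refinement.} By (A3), all but $\delta$ of the law of $\Theta'$ is covered by finitely many small balls with the following property. On the doubled ball the functions $g_j$ describe the image near fixed points $z_j$. For each $\hat\theta$ in it there are nearby points $\hat z_j$ with $g_j(\hat z_j,\hat\theta)=0$, at which the nondegeneracy in (A3) holds uniformly. Choose a ball within $N^{-2\gamma}$ of the coarse estimate, and normalize so that $|\nabla_\theta g_j|\le1$.

Put $r=N^{-\gamma}$ and $M=N^{\gamma/2}$. Suppose that $|\hat\theta-\Theta'|\le w$, where $N^{-1+8\gamma}<w\le N^{-2\gamma}$. Let
\[
\xi_j=\nabla_\theta g_j(\hat z_j,\hat\theta)\cdot(\Theta'-\hat\theta)/w\in[-1,1].
\]
Search for each $\xi_j$ by Lemma \ref{le:search}. Solving the $k$ linear equations gives a new estimate within $w/M$, with probability $1-o(1)$. After at most $2/\gamma$ such rounds the error is at most $w_*=N^{-1+8\gamma}$. The searches use $O(\ln N)$ queries in all, and their expected loss is at most
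\begin{equation}\label{eq:main}
\big(k\,\phi_{01}(p)/I_{01}(p)+O(\delta)+o(1)\big)\ln N .
\end{equation}

\emph{Passing to pixels.} In the coarse phase, read the pixel nearest to each point. By (A2), with probability $1-o(1)$ these pixels are distinct and $f_{\Theta'}$ has the same values at their positions as at the ideal points. For a query $t$ about $\xi_j$, read an unvisited pixel positioned in the cell
\[
\{z:|z-\hat z_j|\le r,\ |g_j(z,\hat\theta)+wt|\le wr\}.
\]
On this cell, Taylor's formula gives $g_j(z,\Theta')=w(\xi_j-t+O(r))$. In a successful search $|\xi_j-t|\ge M^{-1-o(1)}\gg r$, so the whole cell carries the letter of the ideal query.

Since $w|t|=o(r)$ and $\nabla_zg_j$ is bounded away from zero, the cell has area at least a constant times $wr^2\ge N^{-1+6\gamma}$. The cells of the ideal experiment are independent of $T$. By Lemma \ref{le:lattice} and a union bound, with probability $1-o(1)$ each contains at least a constant times $N^{6\gamma}$ pixels, more than have been visited. So, when \eqref{eq:couple} holds, the scanner reproduces the successful ideal experiment outside an event of probability $o(1)$. If some step cannot be carried out, it moves on to the final phase. The total failure probability is at most $2\delta+o(1)$, and \eqref{eq:main} also bounds the loss of the actual refinement.

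\emph{Final phase.} Read all the remaining pixels. On success, $X$ is known outside $\mathcal E(\hat\theta,w_*)\subset\mathcal E(\Theta',2w_*)$. Average over $U$ and use (A2) and Markov's inequality: with probability $1-o(1)$ the latter set contains at most $N^{9\gamma}$ pixels. By (A1), the conditional entropy of $X$ before this phase is at most $v(9\gamma+2\delta+o(1))\ln N$. Similarly, the clean pixels of the coarse phase have entropy at most $5v\gamma\ln N+O(1)$. With Bayes filters, Lemma \ref{le:info}(b) bounds the loss of these two phases by $O(\gamma+\delta)\ln N$. Letting $\delta,\gamma\to0$ and optimizing $p$ proves the upper bound.

\emph{Converse.} The estimate $\hat\theta$ is a function of $Y_{V_n}$ and of randomization which is independent of $\Theta'$ and also independent of $(X,Y)$. Hence $I(X_{V_n};Y_{V_n})\ge I(\Theta';\hat\theta)$. Choose $H$ so that the density at $\Theta'$ exceeds $H$ with probability at most $\delta$. Consider the event that this density is at most $H$ and $|\hat\theta-\Theta'|\le w_*$. Its probability is at least $1-3\delta-o(1)$, and under the product law it is $O(Hw_*^k)$. By \eqref{eq:fano},
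\[
I(X_{V_n};Y_{V_n})\ge\big((1-3\delta)(1-8\gamma)k-o(1)\big)\ln N .
\]
Lemma \ref{le:info}(a) completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conc}
We identified optimal scanner-filter pairs in both of the settings emphasized in \cite{CWM}. For Gauss--Markov arrays in the range of Theorem \ref{th:gauss}, a fixed recursive checkerboard order attains the optimum exactly. For piecewise constant arrays at high resolution, an adaptive search attains it to first order, and the channel and the loss enter only through the constants $\kappa_{ab}$.

The problem is not solved for all parameters. We do not know whether Bayer's order remains optimal for the fully sampled planar field up to $\beta=1/4$. On the line, Proposition \ref{pr:seven} shows that the optimal order changes at long memory and low SNR, but does not say what replaces it. The exact optimum for a binary chain with a fixed transition probability is also open.

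\appendix
\section{Appendixes}
\subsection{Proof of Lemma \ref{le:green}}\label{app:green}
Scale $\Xi$ to have covariance $G_0=(I-\beta A)^{-1}$, and let $s=1/\sn$. Given noisy observations on a set $O$, its covariance is $G=(I-\beta A+s1_O)^{-1}$. Expanding the inverse gives the random walk representation (cf.\ \cite{BFS})
\begin{equation}\label{eq:walk}
G(x,y)=\sum_{\omega:x\to y}\beta^{|\omega|}\prod_{t=0}^{|\omega|}a(\omega_t),\qquad a=\frac1{1+s1_O}\le1,
\end{equation}
where the sum is over nearest-neighbor walks. Take $O=rO_b$ with $b\in\{0,1\}^k$, and put $\lambda=r(1+i)^k$ and $g(m)=G(0,\lambda m)$. For $m\ne0$ we have $C(m)=g(m)/(g(0)+\sn)>0$. Since $g(0)\ge1$ and $g(1,0)\le\vartheta$, the first inequality follows.

If $r=1$ and $k=0$, then $g(1,0)\ge\beta$ and $g(m)\le(4\beta)^{|m|_1}/(1-4\beta)$. So $g(m)\le4\vartheta^{|m|_1-1}g(1,0)$ for $|m|_1\ge2$, which gives the other two inequalities.

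In the remaining cases use the coordinates $z/\lambda$. Consider a line on which one coordinate is half an odd integer. In the original coordinates it has the form $x_1=c$, $x_2=c$ or $x_1\pm x_2=c$ with $c$ an integer, so no walk crosses it without touching it. Reflection in it is a symmetry of $\Z^2$ about the origin followed by a translation in $\lambda\Z[i]$. It therefore preserves $a$.

Among walks from $(0,0)$ to $(1,0)$, those touching the line at height $1/2$ have total weight $g(1,1)$, by reflection after the first touch. The same is true for height $-1/2$. Those touching one specified line and later the other have weight $g(1,2)$, by two reflections. Inclusion--exclusion gives $g(1,0)\ge2g(1,1)-2g(1,2)$, which is the second inequality.

Let $\Pi$ be the set of sites on the boundary of the square $[-\frac12,\frac12]^2$. For $z\in\Pi$, let $H(z)$ be the weight of the walks from $0$ that first meet $\Pi$ at their endpoint $z$, with the last factor $a(z)$ omitted. Join one such walk to the reversed mirror image of another in the side containing $z$. This produces distinct walks to the neighbor across that side. Summing over the four sides,
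\[
\sum_{z\in\Pi}a(z)H(z)^2\le4g(1,0).
\]
For $|m|_\infty\ge2$, cut a walk from $0$ to $\lambda m$ at its first visit to $\Pi$ and its last visit to $\Pi+\lambda m$. This gives
\[
g(m)\le\sum_{z,z'\in\Pi}H(z)a(z)\,G_0(z,z'+\lambda m)\,a(z')H(z').
\]
The two squares are at least $r(|m|_\infty-1)$ steps apart. So all row and column sums of this block of $G_0$ are at most $\vartheta^{|m|_\infty-1}$, and so is its operator norm. Since $a^2\le a$, the third inequality follows. \qed

\subsection{Proof of Lemma \ref{le:line}}\label{app:line}
Write $q=2\cosh\gamma$. Below, $K$ and $\delta$ denote positive constants depending only on $q_0$, and $s$ is large.

\emph{The terms $u_x$.} Put $c(t)=\sinh\gamma\coth(\gamma t)$ for $0<t\le\infty$, and define $\tau(t)$ by $c(\tau(t))=c(t)+s$. For $t\ge1$,
\begin{gather*}
c(t)\le K,\quad|c'(t)|\le K/t^2,\quad|c''(t)|\le K/t^3,\\
\tau(t)\le\frac Ks,\qquad\tau'(t)=\frac{\sinh^2(\gamma\tau(t))}{\sinh^2(\gamma t)}\le\Big(\frac K{st}\Big)^2 .
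\end{gather*}
Let $a_1,a_2,\ldots,\infty$ be the successive gaps between $x$ and the sites of $S_x$ on its left. Let $a'_1,a'_2,\ldots,\infty$ be those on its right. Eliminate the other sites from the tridiagonal precision matrix, using $c(t+1)=q/2-1/(q/2+c(t))$. This gives
\[
u_x=\Big(\frac1s+\frac1{c(t_L)+c(t_R)}\Big)^{-1},\qquad t_L=a_1+\tau(a_2+\tau(a_3+\cdots)),
\]
with $t_R$ defined likewise. Write $u_x=c(a_1)+c(a'_1)+e_x$. Then $|e_x|\le K/s$. The partial derivative of $e_x$ in $a_1$ is at most $K/(sa_1^2)$ in absolute value, and that in $t_L-a_1$ is at most $K/a_1^2$.

\emph{Deleting a site.} Let $z$ have a neighbor earlier than itself. Delete $z$ and close the gap, obtaining an order of $V_{n-1}$. We claim that $\sum e_x$ changes by at most $K/s$. By symmetry consider $x>z$, for which only the left gaps can change.

If $z$ is later than $x$, then at most one gap $a_j\ge2$ decreases by one, and $a_1+\cdots+a_j\ge x-z$. If $z$ is earlier than $x$, so is its earlier neighbor, and a gap of length one is removed. In that case the first $j\ge1$ gaps are unchanged, for some $j$ with $a_1+\cdots+a_j\ge(x-z)/2$. In either case the bounds above show that $e_x$ changes by at most $(K/s)\prod_{l\le j}(2a_l)^{-2}$. Since $\prod2a_l\ge\sum a_l$, this is at most $K/(s(x-z)^2)$. Summing over $x$ proves the claim.

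Next let $\varphi(t)=c(t)-\sinh\gamma=2\sinh\gamma/(e^{2\gamma t}-1)$. A visit to $x$ cuts an interval of length $m_x=a_1+a'_1$ in two. Each finite piece either has length one or is cut later. Hence
\[
\sum_x\big(c(a_1)+c(a'_1)\big)=2n\sinh\gamma+(n-1)\varphi(1)+\sum_x\varphi(m_x).
\]
Deleting $z$ as above lowers $m_x$ by one if $z$ is interior to the interval of $x$, and leaves the other $m_x$ unchanged. In a dyadic scan, a fraction $2^{-k}$ of the sites has $m_x=2^k$. Thus
\[
J(Y)\ge j_0-K/s,\qquad j_0=2\sinh\gamma+\varphi(1)+\Phi,\qquad\Phi=\sum_{k\ge1}2^{-k}\varphi(2^k).
\]
The function $t\varphi(t)$ is convex and decreasing. The weights $3\cdot4^{-k}$ on the points $2^k$ have mean $3$, so Jensen's inequality gives $\Phi\ge\varphi(3)$. Since $\varphi(4)\ge2\varphi(8)$, it follows that
\begin{equation}\label{eq:three}
3\Phi\ge\varphi(3)+2\Phi\ge\varphi(3)+\varphi(2)+\tfrac54\varphi(8).
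\end{equation}

\emph{Removing a defect.} Take a sorted maximizing order of $V_n$, and suppose that an interior site $z$ has exactly one earlier neighbor. Then $m_z\ge3$. If $m_z=3$, let $y$ be the later endpoint of the interval of $z$. We delete $j\in\{1,3\}$ sites, as follows.
\begin{itemize}
\item If $m_z\ge4$, delete $z$. Then $\sum\varphi(m_x)$ falls by at most $\Phi-(\varphi(3)-\varphi(4))$.
\item If $m_z=3$ and $m_y\le7$, delete $z$. As $m_y$ decreases, the sum falls by at most $\Phi-(\varphi(6)-\varphi(7))$.
\item If $m_z=3$ and $m_y\ge8$, delete $z$, then the other site inside its interval, and then $y$. Each has an earlier neighbor when it is deleted. By \eqref{eq:three}, the sum falls by at most $3\Phi-\varphi(8)/4$.
\end{itemize}
The three margins are bounded below for $2<q\le q_0$, because $\varphi(t)\to1/t$ as $\gamma\to0$. So for large $s$,
\[
J_{V_n}\le J_{V_{n-j}}+j\,(J(Y)-\delta).
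\]
This cannot hold for all large $n$, since $J_{V_n}/n\to J(Y)$.

For infinitely many $n$, therefore, the interior sites alternate between having no earlier neighbor and having two. The former have $u_x\le2c(2)+K/s$ and the latter $u_x\ge2c(1)-K/s$. As the order is sorted, all the former come first. Finally, discard the two end sites. This can only lower the remaining $\ln u_x$, and by the determinant identity it lowers their sum by $O(1)$. So $\sum u_x$ changes by $O(1)$. We have an order of $V_{n-2}$, within $O(1)$ of the maximum, that completes one parity first. \qed

\subsection{Proof of Lemma \ref{le:search}}\label{app:search}
First let $\xi$ be uniform on $[0,1]$. Make $\nu=\lceil(\ln M+(\ln M)^{0.7})/I_{ab}(p)\rceil$ queries, each at the point above which the posterior has mass $p$. With the scalar Bayes rule, each costs $\phi_{ab}(p)$ in expectation. The outputs $Y_j$ are independent with law $P=(1-p)W(\cdot|a)+pW(\cdot|b)$. The final posterior density is constant between consecutive query points, and its value at the true $\xi$ is
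\[
F=\prod_{j\le\nu}\frac{W(Y_j|X_j)}{P(Y_j)},
\]
where $X_j$ are the letters sent.

Let $\nu_x$ count the inputs equal to $x$. By Chebyshev's inequality for martingales, with probability $1-o(1)$ each pair $(x,y)$ occurs $\nu_xW(y|x)+O(\nu^{0.6})$ times, and each $y$ occurs $\nu P(y)+O(\nu^{0.6})$ times. The rows of $W$ differ, so $\nu_b=p\nu+O(\nu^{0.6})$. Hence $\ln F=\nu I_{ab}(p)+O(\nu^{0.6})$.

The interval containing $\xi$ then has length at most $1/F=o(1/(M\ln M))$. Identify this interval by ordinary bisection among the $\nu$ query points, repeating each query $\lceil\sqrt\nu\rceil$ times. This takes $o(\nu)$ queries and fails with probability $o(1)$.

Consider the points whose distance to an end of their interval, multiplied by the density there, is at most $\nu^{-2}$. They have posterior mass at most $2(\nu+1)\nu^{-2}$. So with probability $1-o(1)$, every query is at distance at least $\nu^{-2}/F=M^{-1-o(1)}$ from $\xi$.

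For a fixed $\xi\in[-1,1]$, apply this search to $(\xi+1+U)/(2+\ln M)$, where the searcher draws $U$ uniformly from $[0,\ln M]$. The law of this number is within $2/\ln M$ of uniform in total variation, and all the claims follow. \qed

\subsection{Proof of Lemma \ref{le:lattice}}\label{app:lattice}
Let $R$ be the set, $Z$ the number of points in it, and $q$ the density of $\lambda$. Averaging over $U$ gives $E|\lambda|^2Z=a$ and
\[
E(|\lambda|^2Z)^2=E\,|\lambda|^2\sum_{m\in\Z^2}\area\big(R\cap(R-\lambda m)\big)=O(a)+\iint_{R\times R}h(y-x)\,dx\,dy,
\]
where
\[
h(z)=|z|^{-2}\sum_{m\ne0}F(m/z),\qquad F(\zeta)=|\zeta|^{-4}q(1/\zeta).
\]
The function $F$ is the density of $1/\lambda$. It is Lipschitz and has compact support. So $h(z)$ is a Riemann sum of mesh $1/|z|$ for $\int F=1$, and it vanishes for small $z$. Therefore $h(z)=1+O(1/(1+|z|))$. The integral of $1/(1+|z|)$ over a set of area $a$ is $O(\sqrt a)$. Thus $\Var(|\lambda|^2Z)=O(a^{3/2})$, and Chebyshev's inequality gives $|\lambda|^2Z\ge a/2$ with probability $1-O(a^{-1/2})$. \qed

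\end{document}
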